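\documentclass[a4paper,12pt]{article}

\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem*{example}{Example}

\newcommand{\pr}[1]{\mathbb{P}^{#1}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Conv}{\operatorname{Conv}}
\newcommand{\pa}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\bf\large A short proof of Casagrande's theorem\\
on toric Fano varieties}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent Consider a Gorenstein Fano variety $X$ of dimension $n\geq 1$,
that is, a normal complex projective variety on which $-K_X$ is an ample
Cartier divisor. We write $\rho_X$ for its Picard number and $\iota_X$ for
its \emph{pseudo-index}, the smallest anticanonical degree of a rational
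curve in $X$.

This note gives a short proof of the following result of C.~Casagrande,
including both equality cases. It uses nothing beyond the standard
dictionary between toric varieties and polytopes.

\begin{thm}[{\cite[Theorem 1]{Cas}}]
\label{main}
For a Gorenstein Fano variety $X$ of dimension $n$ which is toric and
$\Q$-factorial, the following hold.
\begin{enumerate}[(i)]
\item $\rho_X\leq 2n$. The bound is attained exactly when $n$ is even and
$X\cong (S_3)^{n/2}$, the surface $S_3$ being $\pr{2}$ blown up in three
points not on a line.
\item $\rho_X(\iota_X-1)\leq n$. The bound is attained exactly when
$X\cong(\pr{\iota_X-1})^{\rho_X}$.
\end{enumerate}
\end{thm}

Part $(i)$ settled a conjecture of V.~Batyrev. In \cite{Cas} the inequality
comes from a weighted double count. M.~\O bro \cite[\S 3]{Obro} shortened
this to a few lines by considering the sum of the vertices of the polytope
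of $X$; see also \cite{KN} and \cite[\S 2.3]{NO}. The equality case is the
longer part. Casagrande shows that the polytope is centrally symmetric, and
then applies a classification theorem of B.~Nill \cite[\S 5]{Nill}, which
rests on a comparison between the Picard numbers of $X$ and of its
invariant prime divisors. Z.~He and B.~Nill \cite{HN} have recently removed
the assumption of $\Q$-factoriality from $(i)$; they treat equality by
reducing it to Theorem~\ref{main}.

Part $(ii)$ is a toric version of the generalized Mukai conjecture of
\cite{BCDD}. In \cite{Cas} the equality case takes two steps: $X$ is first
shown to be a finite quotient of a product of projective spaces, and then
to be smooth. The statement was extended to toric log Fano pairs by
K.~Fujita \cite{Fujita}, and to symmetric and spherical varieties in
\cite{GH,GHP}; in \cite{GHP} equality is reduced to the toric case. A proof
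for all smooth Fano varieties has been announced in \cite{OAI}.

Our proof applies \O bro's count to the edges of the dual polytope, with
their primitive directions as integral coordinates. One estimate then
gives both bounds. For the inequality in $(i)$ alone this is \O bro's
argument, and the gain lies in the rest of the theorem. In each equality
case, the inequalities used in the count produce a basis of the lattice and
the coordinates of all the vertices. Thus we need no classification
theorem, no induction and no discussion of quotients.

Let us fix the notation; the facts in this paragraph and the next can be
found in \cite{Bat,CLS}. Let $N$ and $M$ be dual lattices of rank $n$, with
pairing $\pa{\,\cdot\,}{\cdot\,}$ and associated rational vector spaces
$N_{\Q}$ and $M_{\Q}$. A lattice polytope $P\subset N_{\Q}$ having the
origin as an interior point is \emph{reflexive} when the vertices of
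$$P^*:=\{y\in M_{\Q}\,|\,\pa{x}{y}\geq -1\text{ for every }x\in P\}$$
belong to $M$. The origin is interior to $P^*$ too, and $P^{**}=P$. The
facets of $P$ are the sets $F_u:=\{x\in P\,|\,\pa{x}{u}=-1\}$, where $u$
runs through the vertices of $P^*$.

The cones over the proper faces of a reflexive polytope $P$ define a
Gorenstein toric Fano variety $X_P$, every such variety arises in this way,
and $P^*$ is the polytope of the divisor $-K_{X_P}$. The variety $X_P$ is
$\Q$-factorial precisely when $P$ is \emph{simplicial}, meaning that each
facet has $n$ vertices. In that case $P$ has $n+\rho_{X_P}$ vertices.

An edge of $P^*$ has endpoints $u$ and $u+dm$, with $m\in M$ primitive and
$d$ a positive integer. We call $d$ the \emph{length} of the edge.

\begin{example}
Let $e_1,\dotsc,e_n$ be a basis of $N$. The simplex
$$T_n:=\Conv(e_1,\dotsc,e_n,-e_1-\cdots-e_n)$$
gives $\pr{n}$, and the edges of $T_n^*$ have length $n+1$. For $n=2$, the
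hexagon
$$H:=\Conv(\pm e_1,\pm e_2,\pm(e_1-e_2))$$
gives $S_3$, and the edges of $H^*$ have length $1$.
\end{example}

The pseudo-index enters only through a standard fact.

\begin{lemma}
\label{edges}
If $P$ is reflexive, every edge of $P^*$ has length at least
$\iota_{X_P}$.
\end{lemma}

This reduces Theorem~\ref{main} to a statement about polytopes.

\begin{thm}
\label{poly}
Let $P\subset N_{\Q}$ be a simplicial reflexive polytope with $n+\rho$
vertices, and let $\ell$ be a positive integer such that every edge of
$P^*$ has length at least $\ell$.
\begin{enumerate}[(i)]
\item We have $\rho\leq 2n$. If equality holds, there are a basis
$e_1,\dotsc,e_n$ of $N$ and a partition of $\{1,\dotsc,n\}$ into pairs,
such that the vertices of $P$ are the points $\pm e_i$, $\pm e_j$,
$\pm(e_i-e_j)$, where $\{i,j\}$ runs through the pairs.
\item We have $\rho(\ell-1)\leq n$. If equality holds, there are a basis
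$e_1,\dotsc,e_n$ of $N$ and a partition of $\{1,\dotsc,n\}$ into $\rho$
blocks of size $\ell-1$, such that the vertices of $P$ are
$e_1,\dotsc,e_n$ and the points $-\sum_{i\in I}e_i$, where $I$ runs through
the blocks.
\end{enumerate}
\end{thm}

In place of edge lengths, \cite{Cas} works with the least value $\delta_P$
of $\pa{v}{u}$, taken over vertices $v$ of $P$ and $u$ of $P^*$ with
$v\notin F_u$. This number does not depend on the lattice, which is why
smoothness needs a separate proof there.

\begin{example}
The triangle $P=T_2^*$, considered in \cite{Cas}, gives a singular cubic
surface. It has $\delta_P=2$, just like $T_2$. Edge lengths tell the two
apart, since the edges of $P^*=T_2$ have length $1$ rather than $3$.
\end{example}

Theorem~\ref{poly} is proved first; the passage to varieties, namely
Lemma~\ref{edges} and Theorem~\ref{main}, is left to the end.

We begin by looking at $P^*$ near one of its vertices. Let $P$ and $\ell$
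be as in Theorem~\ref{poly}, and let $u$ be a vertex of $P^*$. The vertices
$e_1,\dotsc,e_n$ of $F_u$ form a basis of $N_{\Q}$. Let $W$ be the set of
the other $\rho$ vertices of $P$. For each $i$, let $m_i\in M$ be the
primitive vector such that
$$\pa{e_i}{m_i}>0\qquad\text{and}\qquad\pa{e_j}{m_i}=0
\quad\text{for }j\neq i.$$
Every $x\in N$ can be written as
\begin{equation}
\label{coord}
x=\sum_{i=1}^n\frac{\pa{x}{m_i}}{\pa{e_i}{m_i}}\,e_i.
\end{equation}
In particular, if $\pa{e_i}{m_i}=1$ for all $i$, then $e_1,\dotsc,e_n$ is a
basis of $N$, and the integers $\pa{x}{m_i}$ are the coordinates of $x$.

Near $u$, the polytope $P^*$ is cut out by the $n$ inequalities
$\pa{e_j}{y}\geq -1$, so its edges at $u$ have directions
$m_1,\dotsc,m_n$. Hence $u+\ell m_i\in P^*$, and therefore
\begin{equation}
\label{step}
\pa{v}{u}+\ell\pa{v}{m_i}\geq -1\qquad\text{for all }v\in W
\text{ and all }i.
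\end{equation}
For $v\in W$ put $I(v):=\{i\,|\,\pa{v}{m_i}<0\}$, and call $v$ \emph{low}
if $\pa{v}{u}=\ell-1$. All these notions depend on $u$.

\begin{lemma}
\label{local}
For every vertex $u$ of $P^*$ the following hold.
\begin{enumerate}[(a)]
\item For each $i$, at most one $v\in W$ gives equality in \eqref{step}.
\item Every $v\in W$ has $I(v)\neq\emptyset$ and $\pa{v}{u}\geq\ell-1$.
\item If $v$ is low and $i\in I(v)$, then $\pa{v}{m_i}=-1$ and \eqref{step}
is an equality.
\end{enumerate}
Consequently the sets $I(v)$ of the low vertices are nonempty and pairwise
disjoint, and there are at most $n$ low vertices.
\end{lemma}

\begin{proof}
Since $P$ is simplicial, a point of $P^*$ takes the value $-1$ on at most
$n$ vertices of $P$. The point $u+\ell m_i$ already does so on the $n-1$
vertices $e_j$ with $j\neq i$. This proves $(a)$.

Let $v\in W$. The integer $\pa{v}{u}$ is nonnegative, because
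$v\notin F_u$. As $v\neq 0$ and $\pa{e_i}{u}=-1$ for all $i$, it follows
that $v$ is not a nonnegative combination of the $e_i$. So
$I(v)\neq\emptyset$ by \eqref{coord}. For any $i\in I(v)$, \eqref{step}
gives
$$\pa{v}{u}\geq -1-\ell\pa{v}{m_i}\geq\ell-1,$$
which is $(b)$. If $v$ is low, both inequalities are equalities, which is
$(c)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{poly}]
Let $s$ be the sum of the vertices of $P$. For a vertex $u$ of $P^*$, let
$k_u$ be the number of low vertices. By Lemma~\ref{local}$(b)$, $u$ takes a
value at least $\ell$ on each of the other $\rho-k_u$ elements of $W$, so
\begin{equation}
\label{count}
\pa{s}{u}\geq -n+k_u(\ell-1)+(\rho-k_u)\ell=\rho\ell-n-k_u.
\end{equation}
Note that if $\pa{s}{u}\geq 0$ for every vertex $u$ of $P^*$, then $s=0$,
because the origin is interior to $P^*$. The two parts of the theorem
correspond to the two bounds $k_u\leq n$ and $k_u\leq\rho$.

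\smallskip

$(i)$ We may take $\ell=1$. Suppose that $\rho\geq 2n$. For every $u$ we
have
$$\pa{s}{u}\geq\rho-n-k_u\geq\rho-2n\geq 0,$$
so $s=0$ and equality holds throughout. Thus $\rho=2n$, which proves the
bound, and $k_u=n$. Equality in \eqref{count} means that $\pa{v}{u}\leq 1$
for every vertex $v$ of $P$. Since this holds for every $u$, we get
$-P\subseteq P^{**}=P$, and so $-P=P$.

Now fix $u$. By Lemma~\ref{local}, the $n$ low vertices can be numbered
$w_1,\dotsc,w_n$ so that $I(w_i)=\{i\}$, and $w_i$ is the only element of
$W$ giving equality in \eqref{step} for the index $i$. The vertex $-e_i$
has $\pa{-e_i}{u}=1$, so it lies in $W$ and differs from $w_i$. Hence
$$1-\pa{e_i}{m_i}>-1,\qquad\text{that is,}\qquad\pa{e_i}{m_i}=1.$$
By \eqref{coord}, $e_1,\dotsc,e_n$ is a basis of $N$. In this basis the
$i$-th coordinate of $w_i$ is $-1$, and its other coordinates are
nonnegative.

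The vertex $-w_i$ has $\pa{-w_i}{u}=0$, so it is low: $-w_i=w_j$ for some
$j\neq i$. This splits the indices into pairs $\{i,j\}$. The $j$-th
coordinate of $w_i=-w_j$ is $1$, and the coordinates outside $\{i,j\}$ are
both nonnegative and nonpositive. So $w_i=e_j-e_i$. The points $\pm e_i$
and $w_i$ account for all $3n$ vertices of $P$.

\smallskip

$(ii)$ Suppose that $\rho(\ell-1)\geq n$. For every $u$ we have
$$\pa{s}{u}\geq\rho\ell-n-k_u\geq\rho(\ell-1)-n\geq 0,$$
so again $s=0$ and equality holds throughout. Thus $\rho(\ell-1)=n$, which
proves the bound, and $k_u=\rho$.

Fix $u$; all the elements of $W$ are low. For each $i$ we have
$$0=\pa{s}{m_i}=\pa{e_i}{m_i}+\sum_{v\in W}\pa{v}{m_i}.$$
The first term on the right is at least $1$. By Lemma~\ref{local}, at most
one of the other terms is negative, and such a term equals $-1$. Therefore
$\pa{e_i}{m_i}=1$, exactly one of the other terms is $-1$, and the rest
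vanish. So the sets $I(v)$ form a partition of $\{1,\dotsc,n\}$, and
\eqref{coord} shows that $e_1,\dotsc,e_n$ is a basis of $N$ and that
$v=-\sum_{i\in I(v)}e_i$ for every $v\in W$. Pairing with $u$, we see that
$I(v)$ has $\ell-1$ elements.
\end{proof}

\begin{remark}
Although we do not need it, the version of $(ii)$ with $\delta:=\delta_P>0$
given in \cite[Theorem 3]{Cas} also follows. It says that
$\rho\delta\leq n$, with equality exactly when $P$ is the convex hull of
$n/\delta$ reflexive simplices of dimension $\delta$, each with vertex sum
zero, such that $N_{\Q}$ is the direct sum of their linear spans.

Such a convex hull has $n+n/\delta$ vertices. Conversely, suppose that
$\rho\delta\geq n$. Since $\pa{s}{u}\geq\rho\delta-n$ for all $u$, we get
$s=0$, $\rho\delta=n$, and $\pa{v}{u}\in\{-1,\delta\}$ for all vertices $v$
of $P$ and $u$ of $P^*$. Let $N'\subseteq N$ be the lattice generated by
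the vertices of $P$, and $M'\supseteq M$ its dual. Then $P$ is reflexive
for $N'$, and any two vertices of $P^*$ differ by an element of
$(\delta+1)M'$. Theorem~\ref{poly}$(ii)$, applied in $N'$ with
$\ell=\delta+1$, provides the simplices. Each of them is reflexive also for
the lattice induced by $N$ on its span, because its dual is the image of
$P^*$ under restriction to that span.
\end{remark}

\smallskip

It remains to translate back to varieties.

\begin{proof}[Proof of Lemma \ref{edges}]
Let $D$ be an ample invariant Cartier divisor on a projective toric
variety. Each edge of the polytope of $D$ corresponds to an invariant curve
$C\cong\pr{1}$, and $D\cdot C$ is the length of that edge (see
\cite[Proposition 6.3.8]{CLS} or \cite[\S 5.3]{Fulton}). For $D=-K_{X_P}$
the polytope is $P^*$, and $D\cdot C\geq\iota_{X_P}$ because $C$ is
rational.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
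Write $X=X_P$ with $P$ simplicial and reflexive. By Lemma~\ref{edges},
Theorem~\ref{poly} applies with $\rho=\rho_X$ and $\ell=\iota_X$, and gives
the two inequalities.

If one of them is an equality, Theorem~\ref{poly} gives a splitting
$N=N_1\oplus\cdots\oplus N_r$ with $P=\Conv(P_1\cup\dots\cup P_r)$ and
$P_j\subset (N_j)_{\Q}$. In case $(i)$ we have $r=n/2$ and $P_j\cong H$. In
case $(ii)$ we have $r=\rho_X$ and $P_j\cong T_{\iota_X-1}$. Then
$P^*=P_1^*\times\cdots\times P_r^*$, so
$X\cong X_{P_1}\times\cdots\times X_{P_r}$, which is $(S_3)^{n/2}$ or
$(\pr{\iota_X-1})^{\rho_X}$ respectively.

Conversely, $(S_3)^{n/2}$ has Picard number $4\cdot n/2=2n$, and
$(\pr{\iota_X-1})^{\rho_X}$ has dimension $\rho_X(\iota_X-1)$.
\end{proof}

\medskip

\noindent{\bf Acknowledgments.} Several ingredients above are borrowed. The
use of the vertex sum $s$ is \O bro's \cite{Obro}. For $\ell=1$,
Lemma~\ref{local} is a form of the argument on neighboring facets in
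\cite[Remark 5(2)]{Debarre}, \cite[Lemma 5.5]{Nill} and \cite{Obro}. For
general $\ell$ it is an integral version of \cite[Lemmas 2 and 4]{Cas}, and
the deduction of central symmetry from equality is also Casagrande's. Edges
of the dual polytope are used in connection with the pseudo-index in
\cite[\S 4]{GH}. Vertices of the form $e_j-e_i$ are obtained in \cite{Obro}
and \cite[\S 2.2]{NO}, for facets whose only lattice points are their
vertices. We know \cite{Fujita} only through the accounts in \cite{GHP,HN},
and our treatment of $(ii)$ may overlap with the more general argument
given there.

\end{document}
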